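\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setenumerate{label=$(\roman*)$,itemsep=3pt,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\title[Endpoints of infinite regularization index]{Spectral measures and regularization for Sturm--Liouville endpoints of infinite index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

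\begin{abstract}
Piorkowski and Stanfill attached a regularization index $\ell\in\N_0\cup\{\infty\}$ to every nonoscillatory Sturm--Liouville endpoint with trace class resolvent. For finite $\ell$ they described the spectral data and the regularization by Darboux transforms. We treat all values of $\ell$. Our main result is that a measure whose support is bounded below is the spectral measure of such an endpoint, in the class of Krein strings, if and only if its $L^2$-space contains a nonzero entire function of genus zero. This is equivalent to an explicit summability condition, and it settles a problem left open by Kotani. As consequences, we identify the Weyl $m$-functions of infinite index, remove the smoothness assumptions from the regularization theorem, determine which endpoints of infinite index are regularized by an infinite sequence of isospectral Darboux transforms, and characterize Weyl asymptotics in terms of the spectral measure.
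\end{abstract}

\maketitle

\section{Introduction}

Weyl's alternative assigns each endpoint of a Sturm--Liouville expression
\begin{equation}\label{tau}
\tau=\frac{1}{r(x)}\Big[-\frac{d}{dx}p(x)\frac{d}{dx}+q(x)\Big],\qquad x\in(a,b),
\end{equation}
to the limit circle or the limit point case. Piorkowski and Stanfill \cite{PS} refined this alternative at nonoscillatory endpoints. They showed that the resolvent is trace class near $a$ exactly when there is an entire principal solution $\varphi(z,x)$ whose behavior at $a$ does not depend on $z$. To such an endpoint they attached a regularization index $\ell_a\in\N_0\cup\{\infty\}$, which vanishes precisely in the limit circle case. If $\ell_a<\infty$ and the coefficients permit a Liouville transform, they proved that $\ell_a$ Darboux transforms lead to a limit circle endpoint. They deduced that the Weyl $m$-function is a generalized Nevanlinna function and that Weyl asymptotics hold. The case $\ell_a=\infty$, which includes the potentials $x^{-4}$ at zero and $x^4$ at infinity, was left open \cite[Open Problems 9.7 and 10.6]{PS}.

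The aim of this paper is to complete the classification by giving necessary and sufficient conditions that cover infinite index. The solution $\varphi$ is unique up to a constant factor, so a trace class endpoint has a canonical spectral measure $\rho$. We determine all the measures that occur (Theorem \ref{Main}):
\[
\begin{gathered}
\rho\ \text{is the spectral measure of a trace class endpoint}\\
\Longleftrightarrow\quad L^2(\rho)\ \text{contains an entire function $F\not\equiv0$ of genus zero.}
\end{gathered}
\]
We also give an equivalent condition that involves only the moments of $\rho$ on dyadic intervals. It is not a growth condition: $\rho$ may grow arbitrarily fast if its mass is sufficiently concentrated.

Two qualifications apply. The operators are bounded below throughout. Moreover, as in Krein's theorem for a regular endpoint, the inverse problem is solved in the class of strings, where the weight may be a measure. We do not decide which $\rho$ come from locally integrable coefficients. The trace class assumption, on the other hand, is sharp: in the larger Schatten classes the spectral measure determines neither the operator nor the type of the endpoint (Section \ref{ExOsc}).

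The same method extends the regularization theorem \cite[Thm.~9.2]{PS} in two directions. For finite index it holds with no smoothness assumption on the coefficients (Theorem \ref{Finite}). For infinite index one might hope that infinitely many Darboux transforms always suffice. For the isospectral transforms this is false. They regularize the endpoint if and only if
\begin{equation}\label{LogCond}
\lim_{x\to a^+}\frac{v(x)}{u(x)}\,\log\frac{v(x)}{u(x)}\int_a^x u(t)^2r(t)\,dt=0,
\end{equation}
where $u$ and $v$ are a positive principal and a positive nonprincipal solution. If double commutations are used instead, every trace class endpoint can be regularized (Theorem \ref{Infinite}).

\medskip

The closest earlier work is that of Kotani on strings with a left boundary of entrance type. He proved that the spectral measure determines the string \cite{Ko75,Ko76}, and he observed in \cite[Sect.~2]{Ko13} that no characterization of the spectral measures was known. Measures of polynomial growth occur, and \cite[Thm.~3]{Ko13} yields all measures of subexponential growth. Eckhardt \cite{Ec} obtained all measures carried by a sequence $\lambda_n$ with $\sum 1/\lambda_n<\infty$. Langer and Woracek \cite{LW} solved the direct and inverse problems for canonical systems of finite index, where the measures have polynomial growth; see also \cite{WW}. More recently, Fucci, Piorkowski and Stanfill \cite{FPS} extended the asymptotics of solutions in \cite[Thm.~4.2]{PS} to Schatten classes and constructed characteristic functions of minimal order.

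Our existence proof follows Kotani's scheme of approximation and tightness, and it uses his uniqueness and continuity theorems. The new ingredient is a comparison theorem: near the endpoint, the principal solution is dominated on the negative real axis by \emph{every} canonical product with positive zeros that lies in $L^2(\rho)$. This is similar in spirit to the ordering theorem of de Branges \cite{dB}, but it is quantitative, and its proof rests on the Koebe distortion theorem.

\medskip

The sections are arranged as follows.
\begin{itemize}[leftmargin=*]
\item Section \ref{SecBack} fixes the hypotheses and recalls the facts about strings that we use.
\item Section \ref{SecComp} proves the comparison theorem for the principal solution.
\item Section \ref{SecMain} characterizes the spectral measures.
\item Section \ref{SecIndex} reads off the index from $\rho$ and describes the Weyl $m$-functions.
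\item Section \ref{SecDarb} treats finite and infinite sequences of Darboux transforms.
\item Section \ref{SecWeyl} characterizes Weyl asymptotics.
\item Section \ref{SecEx} contains examples, and Appendix \ref{App} two elementary arguments about canonical products.
\end{itemize}

\section{Trace class endpoints and strings}\label{SecBack}

\begin{hypothesis}\label{H1}
The functions $p,q,r$ are real and measurable on $(a,b)$, $p,r>0$ a.e., and $1/p,q,r$ are locally integrable. For some $\lambda\in\R$ the equation $\tau f=\lambda f$ is nonoscillatory at both endpoints.
\end{hypothesis}

We write $W(f,g)=p(fg'-f'g)$, and we let $T$ be the Friedrichs realization of $\tau$. The endpoint $a$ is called \emph{trace class} if $\int_a^c|uv|r\,dx<\infty$ for $c\in(a,b)$, where $u$ is a principal and $v$ a nonprincipal solution at $a$. By \cite[Thm.~4.2]{PS}, this means that the realizations of $\tau|_{(a,c)}$ have trace class resolvents.

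\begin{hypothesis}\label{H2}
Hypothesis \ref{H1} holds, $a$ is trace class, and $T\ge1$.
\end{hypothesis}

The requirement $T\ge1$ is met by adding a multiple of $r$ to $q$. Under Hypothesis \ref{H2} we use the following facts from \cite[Sects.~3--6]{PS}. There is a real entire solution $\varphi(z,x)$ of $\tau f=zf$, unique up to a constant factor, which is principal at $a$ for real $z$ and satisfies $\varphi(z_1,x)/\varphi(z_2,x)\to1$ as $x\to a^+$. If $\theta(z,x)=\sum_n\theta_n(x)z^n$ is a real entire solution with $W(\theta,\varphi)=1$, then
\begin{equation}\label{Wlim}
\lim_{x\to a^+}W\big(\theta(z_1,\cdot),\varphi(z_2,\cdot)\big)(x)=1,\qquad z_1,z_2\in\R.
\end{equation}
The \emph{regularization index} $\ell_a$ is the least $n\ge0$ for which $\theta_{n+1}/\varphi(0,\cdot)$ is bounded near $a$, and $\ell_a=\infty$ if there is no such $n$. (This is \cite[Def.~5.1]{PS} combined with \cite[Cor.~4.9]{PS}.) It does not change when $T$ is shifted by a constant, and $\ell_a=0$ exactly in the limit circle case.

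The \emph{Weyl function} $m$ is defined by requiring that the \emph{Weyl solution} $\chi=\theta+m\varphi$ lie in the domain of $T$ near $b$. The \emph{spectral measure} $\rho$ is obtained from $m$ by Stieltjes inversion; see \cite{GZ,KST1}.

\begin{definition}
A \emph{string} is a positive Borel measure $\omega$ on $(-\infty,0)$ such that
\[
\mu(s)=\omega((-\infty,s])\quad\text{and}\quad M(s)=\int_{-\infty}^s\mu(t)\,dt
\]
are finite for all $s<0$.
\end{definition}

Finiteness of $M$ is the trace class condition at $-\infty$. It implies that $M(s)\to0$ and $|s|\mu(s)\le2M(s/2)\to0$ as $s\to-\infty$.

We recall the basic theory from \cite[Sects.~2 and 3]{Ko13}. The solution of
\[
\phi(z,s)=1-z\int_{(-\infty,s]}(s-t)\phi(z,t)\,d\omega(t)
\]
satisfies
\begin{equation}\label{Prod}
\phi(z,s)=\prod_k\Big(1-\frac{z}{\lambda_k(s)}\Big),\qquad\sum_k\frac1{\lambda_k(s)}=M(s),
\end{equation}
where $0<\lambda_1(s)<\lambda_2(s)<\cdots$ are the eigenvalues of the part of the string to the left of $s$, with a Dirichlet condition at $s$. In particular, $|\phi(z,s)|\le e^{|z|M(s)}$, and $\phi(z,s)\to1$ locally uniformly in $z$ as $s\to-\infty$. For $z\le0$ put
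\[
\psi(z,s)=\phi(z,s)\int_s^0\frac{dt}{\phi(z,t)^2},\qquad G(z,s,t)=G(z,t,s)=\phi(z,s)\psi(z,t)\quad(s\le t).
\]
For $z<0$, $G$ is the resolvent kernel of a nonnegative self-adjoint operator $L$ in $L^2(\omega)$. The \emph{spectral measure} of the string is the unique $\rho$ for which $f\mapsto\wh f(\xi)=\int f\phi(\xi,\cdot)\,d\omega$ extends to a unitary map $L^2(\omega)\to L^2(\rho)$ that turns $L$ into multiplication by $\xi$. We write $\|\cdot\|_\rho$ for the norm in $L^2(\rho)$.

We call a string \emph{normalized} if $L\ge1$. In that case $\psi$ and $G$ extend analytically to $z\in\C\setminus[1,\infty)$, and the transform of $G(z,s,\cdot)$ is $\phi(\xi,s)/(\xi-z)$. The resolvent identity then gives
\begin{equation}\label{Green}
G(z,s,t)=\min\{|s|,|t|\}+\int\Big(\frac1{\xi-z}-\frac1\xi\Big)\phi(\xi,s)\phi(\xi,t)\,d\rho(\xi).
\end{equation}
We record two consequences:
\begin{equation}\label{Basic}
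\int\frac{\phi(\xi,s)^2}{\xi}\,d\rho(\xi)\le|s|,\qquad|s|\mu(s)\le1.
\end{equation}
The first follows by letting $z\to-\infty$ in $G(z,s,s)\ge0$. The second follows from $|s|\mu(s)^2\le\langle L^{-1}f,f\rangle\le\mu(s)$, where $f$ is the indicator function of $(-\infty,s]$.

We say that strings $\omega_n$ \emph{converge} to $\omega$ if $\mu_n\to\mu$ at the continuity points of $\mu$ and $\sup_nM_n(s)\to0$ as $s\to-\infty$. The following results are known.

\begin{proposition}\label{Known}
\leavevmode
\begin{enumerate}
\item {\rm(Stieltjes; see \cite{KK74}.)} Every finitely supported measure on $[1,\infty)$ is the spectral measure of a finitely supported string.
\item {\rm(\cite{Ko75,Ko76}; see \cite[Thm.~1]{Ko13}.)} Two strings with the same spectral measure coincide.
\item {\rm(\cite[Thm.~2 and its proof]{Ko13}.)} If $\omega_n$ converges to $\omega$, then $\phi_n\to\phi$ locally uniformly on $\C\times(-\infty,0)$, and $\rho_n\to\rho$ vaguely.
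\end{enumerate}
\end{proposition}

Kotani's uniqueness theorem holds up to translation, which we have excluded by placing the right endpoint at $0$.

\begin{remark}\label{ToString}
Under Hypothesis \ref{H2}, $\tau$ defines a normalized string. The solution $u=\varphi(0,\cdot)$ has no zeros, so we may take it positive, and it is nonprincipal at $b$. Put
\[
v(x)=u(x)\int_x^b\frac{dt}{p(t)u(t)^2},\qquad s(x)=-\frac{v(x)}{u(x)},
\]
and let $\omega$ be the image of $u^2r\,dx$ under the increasing bijection $s\colon(a,b)\to(-\infty,0)$. The trace class condition says that $M$ is finite. Division by $u$ carries $T$ to $L$, $\varphi$ to $\phi$, and $\chi$ to $\psi$. Since $G(z,s,s)=(\varphi\theta+m\varphi^2)/u^2$, formula \eqref{Green} shows that the two spectral measures agree. The strings obtained in this way are exactly the normalized strings with an a.e.\ positive density.
\end{remark}

\section{A comparison theorem for the principal solution}\label{SecComp}

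Let $\cP$ be the class of finite or infinite products
\[
F(z)=\prod_k\Big(1-\frac z{a_k}\Big),\qquad a_k>0,\quad\sum_k\frac1{a_k}<\infty,
\]
including $F=1$. For $F\in\cP$ we have $|F(z)|\le F(-|z|)$ and $\log F(-\lambda)=o(\lambda)$ as $\lambda\to\infty$.

The key estimate concerns rational functions. Its constants do not depend on the degree.

\begin{lemma}\label{Rational}
Let
\[
R(z)=P(z)+\sum_{i=1}^n\frac{r_i}{1-z/\xi_i},
\]
where $P$ is a real polynomial, the $r_i$ are real, and the $\xi_i>0$ are distinct. Suppose that $R(0)=1$ and that all zeros of $R$ in $\C$ lie in $(0,\infty)$. Then
\[
1\le\frac4\pi|R(-\lambda)|+2\sum_{i=1}^n|r_i|,\qquad\lambda>0.
\]
\end{lemma}

\begin{proof}
We may assume that $|R(-\lambda)|<1$. Fix $\eta$ with $|R(-\lambda)|<\eta<1$, and let $U$ be the component of $\{|R|<\eta\}$ on the Riemann sphere that contains $-\lambda$. Since $|R|=\eta$ on $\partial U$, the minimum principle shows that $U$ contains a zero of $R$. This zero is either positive or $\infty$, so in both cases $U$ meets $(0,\infty)$.

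Join $-\lambda$ to $(0,\infty)$ by a polygonal path in $U\cap\C$. The path avoids $0$. Keep the part between its last visit to $(-\infty,0)$ and its next visit to $(0,\infty)$, and erase loops. We obtain a simple arc that meets $\R$ only at its endpoints $\alpha<0<\beta$. Together with its mirror image, it bounds a Jordan domain $D$ which is symmetric about $\R$ and satisfies
\[
D\cap\R=(\alpha,\beta),\qquad|R|<\eta\ \text{ on }\partial D.
\]

Let $h$ be the conformal map of the unit disk onto $D$ with $h(0)=0$ and $h'(0)>0$. It is continuous on the closed disk, and by symmetry it maps $(0,1)$ onto $(0,\beta)$. Thus each $\xi_i<\beta$ equals $h(w_i)$ for some $w_i\in(0,1)$. By the residue theorem,
\[
\frac1{2\pi i}\oint_{|w|=1}R(h(w))(1-w)\frac{dw}w=1-\sum_{\xi_i<\beta}r_i\,\frac{(1-w_i)h(w_i)}{w_ih'(w_i)}.
\]
The left side has modulus at most $4\eta/\pi$, because $|1-w|$ has mean value $4/\pi$ on the unit circle. The Koebe distortion theorem \cite[Thm.~2.7]{Du} gives
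\[
\Big|\frac{wh'(w)}{h(w)}\Big|\ge\frac{1-|w|}{1+|w|}.
\]
Hence the coefficient of $r_i$ has modulus at most $1+w_i\le2$. Now let $\eta$ decrease to $|R(-\lambda)|$.
\end{proof}

We say that a normalized string has the \emph{comparison property} if every $F\in\cP\cap L^2(\rho)$ satisfies
\begin{equation}\label{Comp}
\phi(-\lambda,s)\le3F(-\lambda)\qquad\text{for all }\lambda>0\text{ and }s<-16\|F\|_\rho^2.
\end{equation}
We first prove this for finitely supported strings, and then for all strings by approximation.

\begin{lemma}\label{FiniteComp}
Every finitely supported normalized string has the comparison property.
\end{lemma}

\begin{proof}
The measure $\rho$ is finitely supported. Primes denote right derivatives in $s$. Fix $s<0$ and put
\[
e(\xi)=\int_{(-\infty,s]}\phi(\xi,t)\,d\omega(t)=-\frac{\phi'(\xi,s)}\xi.
\]
This is the transform of an indicator function, so $\|e\|_\rho^2=\mu(s)$. In \eqref{Green} take $t$ to the left of $s$ and of $\supp\omega$, so that $\phi(\cdot,t)=1$. Differentiating in $s$ gives
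\[
-\psi'(z,s)=1+\sum_{\xi\in\supp\rho}\Big(\frac1{1-z/\xi}-1\Big)e(\xi)\rho(\{\xi\}).
\]
The zeros of this rational function are positive. Indeed, suppose that $z\notin\supp\rho$ and $\psi'(z,s)=0$. Since $\psi(z,0)=0$, integration by parts yields
\[
\int_s^0|\psi'(z,t)|^2dt=z\int_{(s,0)}|\psi(z,t)|^2d\omega(t),
\]
and the left side is positive.

Let $F\in\cP$ be a polynomial. Lemma \ref{Rational} applies to $R(z)=-F(z)\psi'(z,s)$, with coefficients $F(\xi)e(\xi)\rho(\{\xi\})$. By the Cauchy--Schwarz inequality and \eqref{Basic}, the sum of their moduli is at most $\|F\|_\rho\,\mu(s)^{1/2}\le\|F\|_\rho\,|s|^{-1/2}$.

At $z=-\lambda$ we have $\psi\phi'-\psi'\phi=1$, $\psi\phi'\ge0$ and $\psi'\le0$. Hence $0\le-\psi'\le1/\phi$, and the lemma gives
\[
1\le\frac4\pi\,\frac{F(-\lambda)}{\phi(-\lambda,s)}+\frac{2\|F\|_\rho}{|s|^{1/2}}.
\]
This extends to all $F\in\cP$ by taking limits of partial products. For $|s|>16\|F\|_\rho^2$ the last term is at most $1/2$, and \eqref{Comp} follows because $8/\pi<3$.
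\end{proof}

\begin{proposition}\label{Compact}
Let $\omega_n$ be normalized strings with the comparison property. Suppose that $\rho_n\to\rho$ vaguely and that $\sup_n\|F\|_{\rho_n}<\infty$ for some $F\in\cP$. Then $\omega_n$ converges to a string whose spectral measure is $\rho$.
\end{proposition}

\begin{proof}
Given $\eps>0$, delete finitely many factors from $F$ to obtain $F_\eps\in\cP$ whose zeros satisfy $\sum1/a_k\le\eps$. We have $|F_\eps|\le|F|$ outside a compact subset of $[1,\infty)$, and the $\rho_n$ are uniformly bounded on compact sets. Thus $C=\sup_n\|F_\eps\|^2_{\rho_n}$ is finite. By \eqref{Prod} and \eqref{Comp},
\[
\lambda M_n(s)\le\phi_n(-\lambda,s)\le3e^{\eps\lambda},\qquad s<-16C.
\]
Taking $\lambda=1/\eps$ gives $M_n(s)\le3e\eps$ for all $n$. Hence $\sup_nM_n(s)\to0$ as $s\to-\infty$.

By \eqref{Basic}, $\mu_n(s)\le1/|s|$. Helly's theorem and Fatou's lemma therefore show that every subsequence of $(\omega_n)$ has a further subsequence that converges to a string. The limit has spectral measure $\rho$ by Proposition \ref{Known} $(iii)$, and it does not depend on the subsequence by Proposition \ref{Known} $(ii)$.
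\end{proof}

We shall use the following discretization. Given a locally finite measure $\rho$ on $[1,\infty)$ and finitely many continuous functions $f\ge0$, there are finitely supported measures $\rho_n$ on $[1,\infty)$ such that, for each of these $f$,
\begin{equation}\label{Discr}
\rho_n\to\rho\ \text{ vaguely},\qquad\limsup_{n\to\infty}\int f\,d\rho_n\le\int f\,d\rho.
\end{equation}
To obtain $\rho_n$, cut $[1,n)$ into sufficiently short intervals and move the mass of each to its left endpoint.

\begin{theorem}\label{CompThm}
Every normalized string has the comparison property. In particular, this assumption can be dropped from Proposition \ref{Compact}.
\end{theorem}

\begin{proof}
Let $F\in\cP\cap L^2(\rho)$, and choose $\rho_n$ as in \eqref{Discr} with $f=F^2$. By Proposition \ref{Known} $(i)$, Lemma \ref{FiniteComp} and Proposition \ref{Compact}, the corresponding finitely supported strings converge to a string with spectral measure $\rho$. By uniqueness this is the given string. If $s<-16\|F\|_\rho^2$, then $\phi_n(-\lambda,s)\le3F(-\lambda)$ for all large $n$, and we let $n\to\infty$.
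\end{proof}

\section{Characterization of the spectral measures}\label{SecMain}

An entire function $F\not\equiv0$ has \emph{genus zero} if $F(z)=cz^k\prod_j(1-z/z_j)$ with $\sum_j1/|z_j|<\infty$. In that case
\begin{equation}\label{Star}
F^*(z)=\prod_j\Big(1-\frac z{|z_j|}\Big)\in\cP,\qquad|cF^*|\le|F|\ \text{ on }[1,\infty).
\end{equation}

Let $\rho$ be a locally finite positive measure on $[1,\infty)$, and put $I_j=[2^j,2^{j+1})$ for $j\ge0$. For $\eps>0$, let $n_j(\eps)$ be the least degree of a monic polynomial $P$ such that
\begin{equation}\label{nj}
\int_{I_j}|P(2^{-j}\xi)|^2\,d\rho(\xi)\le\exp(\eps2^j).
\end{equation}
This number is finite, as one sees from $P(t)=(t-3/2)^n$. For a given degree, the minimum of the integral is the squared norm of a monic orthogonal polynomial, so it can be computed from the moments of $\rho$ on $I_j$.

\begin{theorem}\label{Main}
Let $\rho$ be a locally finite positive Borel measure on $[1,\infty)$. Then the following are equivalent:
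\begin{enumerate}
\item $\rho$ is the spectral measure of a string;
\item there is an entire function $F\not\equiv0$ of genus zero with $\int|F|^2d\rho<\infty$;
\item $\sum_{j\ge0}2^{-j}n_j(\eps)<\infty$ for every $\eps>0$.
\end{enumerate}
In this case the string is unique. In particular, the spectral measure of every $\tau$ satisfying Hypothesis \ref{H2} has properties $(ii)$ and $(iii)$.
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$: If $\omega=0$, then $\rho=0$ and we take $F=1$. Otherwise choose $s$ with $M(s)>0$. By \eqref{Prod} and \eqref{Basic},
\begin{equation}\label{Fs}
F_s(z)=\frac{\phi(z,s)}{1-z/\lambda_1(s)}\in\cP\cap L^2(\rho).
\end{equation}

$(ii)\Rightarrow(i)$: By \eqref{Star} we may assume that $F\in\cP$. Choose $\rho_n$ as in \eqref{Discr} with $f=F^2$. These are spectral measures of finitely supported strings, and Proposition \ref{Compact} produces a string with spectral measure $\rho$.

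The equivalence of $(ii)$ and $(iii)$ is proved in Appendix \ref{App}. Uniqueness is Proposition \ref{Known} $(ii)$, and the last assertion follows from Remark \ref{ToString}.
\end{proof}

\begin{remark}
Condition $(ii)$ is invariant under translation, so the position of the support plays no role. In particular, the theorem describes Kotani's class $\mathcal S$ in \cite{Ko13}, where the support lies in $[0,\infty)$ and the string lives on $(-\infty,l)$ with $l\le\infty$: a measure on $[0,\infty)$ belongs to $\mathcal S$ if and only if it satisfies $(ii)$.

Necessity follows as above from his eigenfunction expansion of $G(-1,s,s)$. For sufficiency, let $\omega$ be the string of the measure shifted to the right by $1$, and put $h=\phi(1,\cdot)$. Since $\lambda_1(s)\ge1$, the solution $h$ is nonnegative by \eqref{Prod}, and hence positive. In the coordinate $\int h^{-2}ds$, the measure $h^2d\omega$ is a string of entrance type with principal solution $\phi(z+1,\cdot)/h$ and Green's function $G(z+1,s,t)/(h(s)h(t))$. Its spectral measure is therefore the given one.
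\end{remark}

The equivalence of $(ii)$ and $(iii)$ relies on the next lemma, which is needed again in Section \ref{SecDarb}.

\begin{lemma}\label{Mult}
Let $h\colon[1,\infty)\to[0,\infty)$ be locally bounded, with $h(\xi)=o(\xi)$ as $\xi\to\infty$. Then there is $H\in\cP$ such that $|H(\xi)|\le e^{-h(\xi)}$ and $H(-\xi)\ge e^{h(\xi)}$ for all $\xi\ge1$.
\end{lemma}

\begin{proof}
See Appendix \ref{App}.
\end{proof}

\section{The regularization index and the Weyl $m$-function}\label{SecIndex}

For a normalized string, write $\psi(z,s)=\sum_{n\ge0}\psi_n(s)z^n$ for $|z|<1$. Let $\ell$ be the least $n\ge0$ for which $\psi_{n+1}$ is bounded near $-\infty$, or $\ell=\infty$ if there is none. In the setting of Remark \ref{ToString} we have $\psi=(\theta+m\varphi)/u$, where $m$ is analytic at $0$ and $\varphi/u\to1$ locally uniformly in $z$. Thus
\begin{equation}\label{ThetaPsi}
\theta_n(x)/u(x)=\psi_n(s(x))+O(1),\qquad x\to a^+,
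\end{equation}
and so $\ell=\ell_a$.

Relations of the following kind between the endpoint and the growth of $\rho$ go back to \cite{Ko13,LW}. We need the exact form for the index of \cite{PS}.

\begin{theorem}\label{Index}
For a normalized string and $n\ge0$,
\begin{equation}\label{Moments}
\sup_{s<0}\psi_{n+1}(s)=\int\frac{d\rho(\xi)}{\xi^{n+2}},\qquad\int\psi_n^2\,d\omega=\int\frac{d\rho(\xi)}{\xi^{2n+2}},
\end{equation}
where infinite values are allowed. Consequently,
\begin{equation}\label{IndexF}
\ell=\inf\Big\{n\in\N_0:\int\xi^{-n-2}\,d\rho(\xi)<\infty\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
Write $G(z,s,t)=\sum_{k\ge1}g_k(s,t)z^{k-1}$. Then $g_1(s,t)=\min\{|s|,|t|\}$, and
\[
g_{j+k}(s,t)=\int g_j(s,y)g_k(y,t)\,d\omega(y)=\int\frac{\phi(\xi,s)\phi(\xi,t)}{\xi^{j+k}}\,d\rho(\xi),\qquad j,k\ge1.
\]
Hence each $g_k$ is nonnegative, symmetric, and nonincreasing in each variable. Since $\phi(z,t)\to1$, the function $g_{n+1}(t,s)$ increases to $\psi_n(s)$ as $t\to-\infty$. In particular, $\psi_n$ is nonnegative and nonincreasing. Put
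\[
\gamma_k=\sup g_k=\lim_{s\to-\infty}g_k(s,s).
\]
Then $\sup\psi_{n+1}=\gamma_{n+2}$, and monotone convergence gives $\int\psi_n^2d\omega=\gamma_{2n+2}$.

It remains to show that $\gamma_k=\int\xi^{-k}d\rho$ for $k\ge2$. Fatou's lemma gives $\gamma_k\ge\int\xi^{-k}d\rho$. Equality holds for finitely supported strings, because $\phi(\cdot,s)=1$ to the left of the support. In general, take $F\in\cP\cap L^2(\rho)$ and choose $\rho_i$ as in \eqref{Discr} for the two functions $F^2$ and $\xi^{-k}$. The corresponding strings converge to $\omega$ by Proposition \ref{Compact}. Therefore, for every $s$,
\[
g_k(s,s)\le\liminf_{i\to\infty}\int\frac{\phi_i(\xi,s)^2}{\xi^k}\,d\rho_i\le\liminf_{i\to\infty}\int\frac{d\rho_i}{\xi^k}\le\int\frac{d\rho}{\xi^k}.\qedhere
\]
\end{proof}

Each $\psi_n$ is square integrable near $0$, since $\psi(z,s)=G(z,t,s)/\phi(z,t)$ for $s\ge t$. As $\psi_0(s)=|s|$, a string is thus in the limit circle case at $-\infty$ exactly when $\int\xi^{-2}d\rho<\infty$. More generally, \eqref{ThetaPsi} and \eqref{Moments} show that $\theta_n$ is square integrable near $a$ if and only if $2n\ge\ell_a$. This is the answer to \cite[Open Problem 6.5]{PS} that was predicted there.

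A string has real entire solutions $\theta$ with $\theta\phi'-\theta'\phi=1$, because the entire functions $\phi(\cdot,s)$ and $\phi'(\cdot,s)$ have no common zeros; compare \cite[Sect.~2]{KST1}. Each such $\theta$ defines a Weyl function by $\psi=\theta+m\phi$. For $\ell=\infty$, the natural normalization of \cite[Def.~7.1]{PS} admits all of them. We can now identify the class of functions asked for in \cite[Open Problem 10.6]{PS}.

\begin{corollary}
A function $m$ holomorphic in $\C\setminus[1,\infty)$ is a Weyl function of a normalized string of infinite index if and only if there is a measure $\rho$ with the following properties:
\begin{enumerate}
\item $\rho$ satisfies the conditions of Theorem \ref{Main}, and $\int\xi^{-n}d\rho=\infty$ for all $n$;
\item for every $\Lambda>1$, the function $m(z)-\int_{[1,\Lambda]}(\xi-z)^{-1}d\rho(\xi)$ extends holomorphically to $\C\setminus[\Lambda,\infty)$ and is real on $(-\infty,\Lambda)$.
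\end{enumerate}
\end{corollary}

\begin{proof}
The spectral measure of a string of infinite index satisfies $(i)$ by Theorems \ref{Main} and \ref{Index}. For $(ii)$, choose $s$ such that $\phi(\cdot,s)$ has no zeros in $[1,\Lambda]$, and insert \eqref{Green} into $m=G/\phi^2-\theta/\phi$.

Conversely, $(i)$ provides a string of infinite index with spectral measure $\rho$. By $(ii)$, any of its Weyl functions differs from $m$ by a real entire function, which can be absorbed into $\theta$.
\end{proof}

\section{Darboux transforms for arbitrary coefficients and arbitrary index}\label{SecDarb}

Assume Hypothesis \ref{H1}, and let the \emph{seed} $y>0$ solve $\tau y=\lambda y$. With $p_y=py^2$ and $r_y=ry^2$ we have
\[
y^{-1}\tau y=\lambda-\frac1{r_y}\frac d{dx}p_y\frac d{dx}.
\]
This conjugation affects neither the trace class property nor the index. We define the \emph{Darboux transform} of $\tau$ by
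\begin{equation}\label{Darb}
\wh\tau=\lambda-\frac1{\wh r}\frac d{dx}\wh p\,\frac d{dx},\qquad\wh r=\frac1{p_y},\quad\wh p=\frac1{r_y}.
\end{equation}
It again satisfies Hypothesis \ref{H1}, and its Darboux transform with seed $1$ is $y^{-1}\tau y$. If $p=r=1$, then $y^{-1}\wh\tau y$ is the usual Darboux transform of a Schr\"odinger expression. The interchange of $r_y$ and $1/p_y$ is the classical duality of strings \cite{KK74}. Kuznetsov and Yuan \cite{KY} combine conjugation and duality in the same way for diffusions.

Put $Af=W(y,f)=p_y(f/y)'$. If $\tau f=zf$ and $\tau g=zg$, then $(Af)'=(\lambda-z)ryf$. It follows that
\begin{equation}\label{Inter}
\wh\tau Af=zAf,\qquad\wh W(Af,Ag)=(z-\lambda)W(f,g).
\end{equation}

\begin{lemma}\label{TraceInv}
The endpoint $a$ is trace class for $\tau$ if and only if it is trace class for $\wh\tau$.
\end{lemma}

\begin{proof}
Consider the integrals of $r_y(x)/p_y(t)$ over the two triangles $\{a<x<t<c\}$ and $\{a<t<x<c\}$. If $1/p_y$ is not integrable near $a$, then the second is infinite, and the trace class condition says that the first is finite. If $1/p_y$ is integrable near $a$, then the trace class condition says that the second is finite, and this is implied by finiteness of the first. Thus $a$ is trace class exactly when one of the two integrals is finite. The transform \eqref{Darb} interchanges them.
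\end{proof}

The next lemma is the analogue, for general coefficients, of the formulas for $m$-functions in \cite{KST2} and \cite[Sect.~10]{PS}.

\begin{lemma}\label{WeylSeed}
Assume Hypothesis \ref{H2} and $\ell_a\ge1$. Let $\lambda<1$, and take the Weyl solution $y=\chi(\lambda,\cdot)$ as the seed. Then $\wh\tau$ satisfies Hypothesis \ref{H2}, we may take $\wh\varphi=A\varphi$, and
\[
d\wh\rho(\xi)=\frac{d\rho(\xi)}{\xi-\lambda},\qquad\wh\ell_a=\ell_a-1,
\]
with the convention $\infty-1=\infty$.
\end{lemma}

\begin{proof}
Since $\lambda$ lies below the spectrum, $y$ is positive and nonprincipal at $a$. After adding a constant multiple of $\varphi$ to $\theta$, we may assume that $m(\lambda)=0$ and $y=\theta(\lambda,\cdot)$.

We have $A\varphi(\lambda,\cdot)=1$. This solution is principal for $\wh\tau$ at $a$, because $1/\wh p=ry^2$ is not integrable there in the limit point case. By \eqref{Wlim}, $A\varphi(z,x)\to1$ as $x\to a^+$ for all real $z$. So $\wh\varphi=A\varphi$ is principal at $a$ and has the required normalization. By \eqref{Inter}, the entire solution $\wh\theta=A\theta/(z-\lambda)$ satisfies $\wh W(\wh\theta,\wh\varphi)=1$.

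Let $z<\lambda$. The Wronskian of two Weyl solutions vanishes at $b$, so
\[
\wh\theta(z,x)+\frac{m(z)}{z-\lambda}\wh\varphi(z,x)=\frac{A\chi(z,x)}{z-\lambda}=\int_x^by(t)\chi(z,t)r(t)\,dt.
\]
This solution of $(\wh pf')'=(\lambda-z)\wh rf$ tends to $0$ at $b$. The solution with $f(c)=1$ and $(\wh pf')(c)=0$ is at least $1$ on $(c,b)$. Hence the former is principal at $b$, and $\wh m(z)=m(z)/(z-\lambda)$. This function is holomorphic outside $[1,\infty)$. Stieltjes inversion gives the formula for $\wh\rho$, and with it $\wh T\ge1$. The formula for $\wh\ell_a$ follows from \eqref{IndexF}.
\end{proof}

We can now remove the smoothness assumptions from \cite[Thms.~9.1 and 9.2]{PS}.

\begin{theorem}\label{Finite}
Assume Hypothesis \ref{H1}. If $a$ is trace class, then $\wh\ell_a=\ell_a+1$ when the seed is principal at $a$, and $\wh\ell_a=\max\{\ell_a-1,0\}$ when it is nonprincipal.

Consequently, finitely many Darboux transforms lead to a limit circle endpoint at $a$ if and only if $a$ is trace class and $\ell_a<\infty$. The least number of transforms is $\ell_a$.
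\end{theorem}

\begin{proof}
Suppose first that $y$ is nonprincipal at $a$. If $\ell_a=0$, then $r_y$ and $1/p_y$ are integrable near $a$, so $\wh\ell_a=0$. Now let $\ell_a\ge1$. Both indices depend only on $p_y$ and $r_y$ near $a$, so we may replace $(c,b)$ by $(c,\infty)$ and put $p_y=1$, $r_y=e^{-x}$ there. Then both endpoints are trace class, and the seed $1$ is principal at $\infty$. The spectrum is discrete and lies in $[\lambda,\infty)$. It does not contain $\lambda$, since constants are not square integrable near $a$. After a shift of the operator, Lemma \ref{WeylSeed} gives $\wh\ell_a=\ell_a-1$.

Suppose next that $y$ is principal at $a$. Then $r_y$ is integrable near $a$ by the trace class condition, and $1/p_y$ is not. For $\wh\tau$, the solution $1$ is therefore nonprincipal and not square integrable. Thus $\wh\ell_a\ge1$, and the first case, applied to $\wh\tau$, gives $\ell_a=\wh\ell_a-1$.

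The last two assertions follow from these formulas and Lemma \ref{TraceInv}. Nonprincipal seeds always exist, namely the Weyl solutions below the spectrum.
\end{proof}

The sum of the two positive principal solutions at an energy below the spectrum is a seed that is nonprincipal at both endpoints. So if both indices are finite, $\max\{\ell_a,\ell_b\}$ transforms make both endpoints limit circle, and conjugation by one more such seed makes the coefficients integrable. This answers \cite[Open Problem 9.6]{PS}.

We turn to infinite index. Assume Hypothesis \ref{H2} with $\ell_a=\infty$, and let $a_1,a_2,\dots$ be positive numbers. Apply Lemma \ref{WeylSeed} successively at the energies $-a_1,\dots,-a_N$. After multiplying the principal solution by a constant, we obtain an expression $\tau_N$ with the same spectrum as $\tau$ and with spectral measure
\begin{equation}\label{rhoN}
d\rho_N(\xi)=\prod_{k=1}^N\Big(1+\frac\xi{a_k}\Big)^{-1}d\rho(\xi).
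\end{equation}
If $\sum1/a_k=\infty$, these measures tend to zero. We say that $\tau$ is \emph{regularizable in the limit} at $a$ if, for some sequence with $\sum1/a_k<\infty$, the strings of $\tau_N$ converge to a string in the limit circle case at $-\infty$.

We also consider the operation $d\rho\mapsto(1-\xi/a_k)^2d\rho$, which we call a \emph{double commutation} at the energy $a_k$. For Schr\"odinger operators it is realized by the double commutation method with infinite coupling constant \cite[Sect.~4]{KST2}.

\begin{theorem}\label{Infinite}
Assume Hypothesis \ref{H2} and $\ell_a=\infty$. Then the following are equivalent:
\begin{enumerate}
\item $\tau$ is regularizable in the limit at $a$;
\item $\log^+\rho([1,\Lambda])=o(\Lambda)$ as $\Lambda\to\infty$;
\item condition \eqref{LogCond} holds.
\end{enumerate}
Whether or not these conditions hold, there are $a_k>0$ with $\sum1/a_k<\infty$ such that the double commutations at $a_1,\dots,a_N$ produce strings that converge, as $N\to\infty$, to a nonzero string in the limit circle case at $-\infty$.
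\end{theorem}

\begin{proof}
$(i)\Leftrightarrow(ii)$: Let $H=\prod_k(1-z/a_k)\in\cP$. Since $\rho_N\le\rho$, Theorem \ref{Main} and Proposition \ref{Compact} show that the strings of \eqref{rhoN} converge to the string with spectral measure $d\rho(\xi)/H(-\xi)$. By Theorem \ref{Index}, this string is in the limit circle case if and only if
\begin{equation}\label{LC}
\int\frac{d\rho(\xi)}{\xi^2H(-\xi)}<\infty.
\end{equation}
As $\log H(-\xi)=o(\xi)$, condition \eqref{LC} implies $(ii)$. Conversely, if $(ii)$ holds, Lemma \ref{Mult} with $h(\xi)=\log(1+\rho([1,2\xi]))$ gives an $H$ for which the integral over $I_j$ in \eqref{LC} is at most $4^{-j}$.

By \cite[Thm.~4.2]{PS}, condition \eqref{LogCond} does not depend on the choice of $u$ and $v$ or on their energy. By Remark \ref{ToString}, it therefore says that
\begin{equation}\label{LogS}
|s|\mu(s)\log|s|\to0\qquad\text{as }s\to-\infty.
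\end{equation}

$(ii)\Rightarrow(iii)$: Let $f$ be the indicator function of $(-\infty,s]$, and put $\Lambda=2/(|s|\mu(s))$. Then $\Lambda\to\infty$ as $s\to-\infty$. Using $|\wh f(\xi)|\le\mu(s)e^{\xi M(s)}$ for $\xi\le\Lambda$ and Parseval's identity for $\xi>\Lambda$, we get
\[
|s|\mu(s)^2\le\langle L^{-1}f,f\rangle=\int\frac{|\wh f(\xi)|^2}\xi\,d\rho\le\mu(s)^2e^{2\Lambda M(s)}\rho([1,\Lambda])+\frac{\mu(s)}\Lambda.
\]
Hence $|s|\le2e^{2\Lambda M(s)}\rho([1,\Lambda])$. Since $M(s)\to0$, this gives $\log|s|=o(\Lambda)$, which is \eqref{LogS}.

$(iii)\Rightarrow(ii)$: The Kac--Krein estimate \cite{KK58} states that
\[
\frac1{\lambda_1(s)}\le4\sup_{t<s}\,(s-t)\mu(t).
\]
So \eqref{LogS} implies $\lambda_1(s)/\log|s|\to\infty$. Fix $\eps>0$ and put $s=-e^{\eps\Lambda}$. For large $\Lambda$ we have $\lambda_1(s)\ge2\Lambda$, and then \eqref{Prod} gives $\phi(\xi,s)\ge e^{-2\Lambda M(s)}$ on $[1,\Lambda]$. By \eqref{Basic},
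\[
\rho([1,\Lambda])\le\Lambda\exp\big(\eps\Lambda+4\Lambda M(s)\big).
\]
As $M(s)\to0$ and $\eps$ is arbitrary, $(ii)$ follows.

For the last assertion, take $F=\prod_k(1-z/a_k)\in\cP\cap L^2(\rho)$. After deleting finitely many factors we may assume that $F$ does not vanish on all of $\supp\rho$. Lemma \ref{Mult} gives $H\in\cP$ with $|H(\xi)|F(-\xi)\le1$ for $\xi\ge1$. The partial products $F_N$ of $F$ satisfy $|F_N(\xi)|\le F(-\xi)$, so
\[
\int(FH)^2F_N^2\,d\rho\le\|F\|_\rho^2\qquad\text{for all }N.
\]
By Theorem \ref{Main} and Proposition \ref{Compact}, the measures $F_N^2d\rho$ belong to strings that converge to the string of $F^2d\rho$. This measure is finite and nonzero, so Theorem \ref{Index} completes the proof.
\end{proof}

Condition \eqref{LogS} resembles a vanishing form of the Bobkov--G\"otze criterion for logarithmic Sobolev inequalities \cite{BG}.

\section{Weyl asymptotics}\label{SecWeyl}

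Let $N(\lambda;c)$ be the number of Friedrichs eigenvalues of $\tau|_{(a,c)}$ that do not exceed $\lambda$. Weyl asymptotics are known to hold for finite index \cite{PS,WW}, and there are classical sufficient conditions on the coefficients; see \cite{NS} and the references there. The comparison theorem gives a criterion on the spectral side, and with it an answer to \cite[Open Problem 9.7]{PS}.

\begin{theorem}\label{Weyl}
Assume Hypothesis \ref{H2} and fix $c\in(a,b)$. Then the following are equivalent:
\begin{enumerate}
\item $\int_a^c\sqrt{r/p}\,dx<\infty$, and $N(\lambda;c)/\sqrt\lambda\to\pi^{-1}\int_a^c\sqrt{r/p}\,dx$ as $\lambda\to\infty$;
\item $\lim_{x\to a^+}\limsup_{\lambda\to\infty}\lambda^{-1/2}\log|\varphi(-\lambda,x)|=0$;
\item for every $\eps>0$, the space $L^2(\rho)$ contains an entire function $F\not\equiv0$ with $|F(z)|\le C\exp(\eps|z|^{1/2})$ for some $C$.
\end{enumerate}
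These conditions hold whenever
\begin{equation}\label{LogInt}
\int_1^\infty\frac{\log^+\rho([1,\xi])}{\xi^{3/2}}\,d\xi<\infty.
\end{equation}
\end{theorem}

\begin{proof}
For $F\in\cP$ with zero counting function $n(t)$ we have
\[
\log F(-\lambda)=\lambda\int_0^\infty\frac{n(t)\,dt}{t(t+\lambda)}.
\]
Hence, with $\beta=\limsup_{t\to\infty}n(t)/\sqrt t$,
\begin{equation}\label{Type}
\beta\log2\le\limsup_{\lambda\to\infty}\lambda^{-1/2}\log F(-\lambda)\le\pi\beta.
\end{equation}

$(i)\Leftrightarrow(ii)$: Let $\beta(x)=\limsup_{\lambda\to\infty}N(\lambda;x)/\sqrt\lambda$. By \eqref{Prod} and \eqref{Type}, condition $(ii)$ says that $\beta(x)\to0$ as $x\to a^+$. Imposing a Dirichlet condition at $x\in(a,c)$ changes the counting function by at most one, and Weyl asymptotics hold on the regular interval $(x,c)$ \cite{AM}. Thus
\[
N(\lambda;c)=N(\lambda;x)+\frac{\sqrt\lambda}\pi\int_x^c\sqrt{r/p}\,dt+o(\sqrt\lambda).
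\]
If $(i)$ holds, then $\beta(x)=\pi^{-1}\int_a^x\sqrt{r/p}\,dt\to0$. If $\beta(x)\to0$, then $\beta(c)<\infty$, and $(i)$ follows by letting first $\lambda\to\infty$ and then $x\to a^+$.

$(ii)\Rightarrow(iii)$: Use the function $F_s$ from \eqref{Fs}, with $s$ near $-\infty$.

$(iii)\Rightarrow(ii)$: The function $F$ has genus zero by Hadamard's theorem. By Jensen's formula, it has at most $\eps\sqrt{et}+O(1)$ zeros in $|z|\le t$. Apply Theorem \ref{CompThm} to the function $F^*$ of \eqref{Star}, and use \eqref{Type}. We find that the upper limit in $(ii)$, which is nonnegative, is at most $\pi\sqrt e\,\eps$ for all $x$ near $a$.

Finally, assume \eqref{LogInt}. The integers $k_j=j+\lceil\log(1+\rho([1,4^{j+1}]))\rceil$ then satisfy $\sum2^{-j}k_j<\infty$. Following the classical construction of Paley--Wiener and Ingham, put
\[
F(z)=\prod_{j\ge J}\bigg(\frac{\sin(e2^{-j}\sqrt z)}{e2^{-j}\sqrt z}\bigg)^{k_j}.
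\]
For $j\ge J$ we have $|F|\le e^{-k_j}$ on $[4^j,4^{j+1}]$, so $F\in L^2(\rho)$. Moreover, $\log|F(z)|\le e|z|^{1/2}\sum_{j\ge J}2^{-j}k_j$. Taking $J$ large gives $(iii)$.
\end{proof}

\begin{remark}
For strings, \eqref{LogInt} is the optimal growth condition. Let $h\ge0$ be increasing, with $h(\xi)=o(\xi)$ and $\int_1^\infty h(\xi)\xi^{-3/2}d\xi=\infty$. By Lemma \ref{Mult} and Theorem \ref{Main}, $d\rho=e^{h(\xi)}d\xi$ is the spectral measure of a string. Suppose that $F\in L^2(\rho)$ is entire with $|F(z)|\le C\exp(C|z|^{1/2})$. Then $f(t)=F(t^2)$ is a Paley--Wiener function, and Jensen's inequality gives $\int_1^\infty t^{-2}\log|f(t)|\,dt=-\infty$. Hence $F\equiv0$. By \eqref{Fs} and \eqref{Type}, the counting function of the $\lambda_k(s)$ is not $O(\sqrt\lambda)$ for any $s$ with $M(s)>0$.
\end{remark}

\section{Examples}\label{SecEx}

\subsection{Measures of exponential growth}
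If $\rho$ has subexponential growth, then $n_j(\eps)=0$ for large $j$. If $\rho$ is carried by a sequence with $\sum1/\lambda_n<\infty$, then $\prod(1-z/\lambda_n)$ vanishes $\rho$-a.e. So Theorem \ref{Main} contains the existence results of \cite{Ko13} and \cite{Ec}.

For an example covered by neither, let $d_j\ge1$, and let $\rho$ spread the mass $\exp(2^j)$ uniformly over $[2^j,2^j(1+e^{-d_j})]$ for each $j\ge0$. The monic Legendre polynomial of degree $n$ on $[0,1]$ has squared norm $(2n+1)^{-1}\binom{2n}n^{-2}\asymp16^{-n}$. The least value of the integral in \eqref{nj} in degree $n$ is therefore comparable to $\exp(2^j-2n(d_j+\log4))$. For $0<\eps<1$ this gives
\[
n_j(\eps)=\frac{(1-\eps)2^j}{2(d_j+\log4)}+O(1).
\]
Thus $\rho$ is a spectral measure if and only if $\sum1/d_j<\infty$. The mass of each $I_j$ is the same for all choices of $d_j$, so no growth condition can characterize the spectral measures.

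\subsection{Power and Mie-type potentials}
Both families of infinite index in \cite[Sect.~11]{PS} are regularizable in the limit. For $q(x)=x^\alpha$ with $\alpha>2$, at the endpoint $\infty$, the asymptotics given there yield
\[
uv\asymp x^{-\alpha/2},\qquad\int_x^\infty u^2dt\asymp x^{-\alpha/2}u^2,\qquad\log\frac vu\asymp x^{1+\alpha/2}.
\]
The expression in \eqref{LogCond} is therefore of order $x^{1-\alpha/2}$, which tends to zero. For the Mie-type potential with $u(x)=x\exp(-x^{-\nu})$, $\nu>0$, at the endpoint $0$, it is of order $x^{2+\nu}$.

\subsection{An endpoint that is not regularizable in the limit}
Let $\beta\ge0$ be smooth, with support in $(1,2)$ and integral $1$. On $(-\infty,0)$ take $p=1$, $q=0$, and
\[
r(x)=\frac15\Big(e^x+\sum_{j\ge1}j^{-2}e^{-2j^3}\beta\big(-e^{-j^3}x\big)\Big).
\]
Here $u=1$ and $v=|x|$. The trace of $T^{-1}$ is $\int|x|r\,dx<1$, so Hypothesis \ref{H2} holds. At $x=-e^{j^3}$ the expression in \eqref{LogCond} is at least $j/5$. The proof of $(ii)\Rightarrow(iii)$ in Theorem \ref{Infinite} shows that $\rho$ is not of subexponential growth. Hence the index is infinite, and $\tau$ is not regularizable in the limit. Since $r$ is smooth and positive, a Liouville transform gives a Schr\"odinger operator with the same properties.

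\subsection{The harmonic oscillator}\label{ExOsc}
The operator $-d^2/dx^2+x^2/4+1/2$ on $\R$ has eigenvalues $1,2,3,\dots$. Its resolvent is not trace class, but it lies in every Schatten class of exponent greater than $1$. The parabolic cylinder function $D_{z-1}(-x)$ is a principal solution at $-\infty$, and it is entire in $z$ of the minimal order $1$. The associated spectral measure is
\[
\rho=\sum_{n\ge0}\frac{\delta_{n+1}}{\sqrt{2\pi}\,n!}.
\]
This measure is finite. By Theorems \ref{Main} and \ref{Index}, it is also the spectral measure of a string with a limit circle endpoint, whereas the oscillator is in the limit point case. Thus neither uniqueness nor the index formula extends beyond the trace class, even for principal solutions of minimal order such as those of \cite{FPS}.

\appendix
\section{Canonical products in $L^2(\rho)$}\label{App}

\begin{proof}[Proof of Lemma \ref{Mult}]
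Put $\eta_k=\sup_{\xi\ge2^k}h(\xi)/\xi$ and $\delta_k=\eta_k-\eta_{k+1}\ge0$, so that $\sum_{k\ge j}\delta_k=\eta_j$. Define
\[
S_k(z)=\Big(\frac{\sin w}w\Big)^{N_k},\qquad w^2=\frac{12\delta_kz}{N_k},
\]
with $S_k=1$ if $\delta_k=0$. Then $S_k\in\cP$, and the reciprocals of its zeros sum to $2\delta_k$. Moreover, $|S_k(\xi)|\le1\le S_k(-\xi)$ for $\xi\ge0$. As $N_k\to\infty$, the function $z^{-1}\log S_k(z)$ tends to $-2\delta_k$ locally uniformly. So we can choose $N_k$ such that
\[
|S_k(\xi)|\le e^{-\delta_k\xi},\qquad S_k(-\xi)\ge e^{\delta_k\xi},\qquad0\le\xi\le2^{k+1}.
\]
The product $H=\prod_{k\ge0}S_k$ lies in $\cP$. For $\xi\in I_j$, the factors with $k\ge j$ give $|H(\xi)|\le e^{-\eta_j\xi}$ and $H(-\xi)\ge e^{\eta_j\xi}$. Since $\eta_j\xi\ge h(\xi)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of $(ii)\Leftrightarrow(iii)$ in Theorem \ref{Main}]
$(ii)\Rightarrow(iii)$: By \eqref{Star} we may take $F=\prod_k(1-z/a_k)\in\cP$. Let $\nu_j$ be the number of zeros of $F$ in $[2^{j-1},2^{j+2})$, and let $P_j(t)=\prod(t-2^{-j}a_k)$ be the product over these zeros. Then $\sum2^{-j}\nu_j<\infty$. For $\xi\in I_j$ we have
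\[
\Big|1-\frac\xi{a_k}\Big|\ge
\begin{cases}
1,&a_k<2^{j-1},\\
\frac14|2^{-j}\xi-2^{-j}a_k|,&2^{j-1}\le a_k<2^{j+2},\\
\exp(-2^{j+2}/a_k),&a_k\ge2^{j+2}.
\end{cases}
\]
Therefore
\[
\int_{I_j}|P_j(2^{-j}\xi)|^2d\rho\le16^{\nu_j}\exp\Big(2^{j+3}\sum_{a_k\ge2^{j+2}}\frac1{a_k}\Big)\|F\|_\rho^2\le\exp(o(2^j)).
\]
For each $\eps>0$ this gives $n_j(\eps)\le\nu_j$ for all large $j$, and $(iii)$ follows.

$(iii)\Rightarrow(ii)$: Choose $J_1<J_2<\cdots$ with $\sum_{j\ge J_k}2^{-j}n_j(1/k)\le2^{-k}$. Put $\eps_j=1/k$ for $J_k\le j<J_{k+1}$, and $\eps_j=1$ for $j<J_1$. Then $\eps_j\to0$ and $\sum2^{-j}n_j(\eps_j)<\infty$.

Let $P_j$ be a monic polynomial of degree $n_j(\eps_j)$ that satisfies \eqref{nj} with $\eps=\eps_j$. We may assume that its zeros lie in $[1,2]$, since moving a zero to the nearest point of $[1,2]$ does not increase $|P_j|$ on that interval. Let $E\in\cP$ have the zeros $2^jt$, where $j\ge0$ and $t$ runs through the zeros of $P_j$.

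On $I_j$, the factors of $E$ that come from $P_j$ have a product of modulus at most $|P_j(2^{-j}\xi)|$. The product of the other factors has modulus at most $E(-2^{j+1})$. Hence
\[
\int_{I_j}E^2d\rho\le e^{b_j},\qquad b_j=\eps_j2^j+2\log E(-2^{j+1})=o(2^j).
\]
Apply Lemma \ref{Mult} with $h=b_j+j$ on $I_j$. The resulting $H$ satisfies $\int_{I_j}(EH)^2d\rho\le e^{-2j}$, so $EH\in\cP\cap L^2(\rho)$.
\end{proof}

\end{document}
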